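\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Heat coefficients of every order for Laplace type operators\\ with non-scalar symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
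\maketitle

\begin{abstract}
Let $P=-[u^{\mu\nu}\partial_\mu\partial_\nu+v^\mu\partial_\mu+w]$ have matrix coefficients and a positive principal symbol on a closed manifold of dimension $d$. For $u^{\mu\nu}=g^{\mu\nu}u$ we give a closed formula for the heat coefficient $a_r$, for all $r$ and $d$, and we express it through the classical coefficients of operators with scalar symbol. For selfadjoint $P$ and $d=2$ we compute $a_1(P)$ with no restriction on $u^{\mu\nu}$. We then find all pairs $(d,r)$ for which the first class has an explicit formula, which proves a conjecture of Iochum and Masson, and all pairs for which general symbols have an elementary formula.
\end{abstract}

\noindent{\it Keywords}: Heat kernel; nonminimal operator; noncommutative residue; matrix factorization

\section{Introduction}

Let $(M,g)$ be a closed Riemannian manifold of dimension $d$, let $V$ be a hermitian bundle of rank $N$ over $M$, and let $P$ act on sections of $V$ with the local expression
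\begin{equation}\label{P}
P=-[u^{\mu\nu}(x)\partial_\mu\partial_\nu+v^\mu(x)\partial_\mu+w(x)],\qquad u^{\mu\nu}=u^{\nu\mu}.
\end{equation}
The principal symbol $H(x,\xi):=u^{\mu\nu}(x)\xi_\mu\xi_\nu$ is supposed positive definite for $\xi\neq0$. Selfadjointness of $P$ is assumed only in Sections~\ref{sec-surf} and~\ref{sec-explicit}. The kernel of $e^{-tP}$ with respect to the Riemannian volume has an expansion which defines three objects:
\begin{equation}\label{three}
K(t,x,x)\underset{t\downarrow0}{\sim}\sum_{r\geq0}\cR_r(x)\,t^{r-d/2},\qquad a_r(x):=\tr\cR_r(x),\qquad a_r(P):=\int_M a_r(x).
\end{equation}

For a scalar symbol these are classical, and $\cR_r$ is known in terms of curvatures up to $r=5$ \cite{Gi,Av1,vdV}. For $u^{\mu\nu}=g^{\mu\nu}u$ with $u$ a positive matrix, Iochum and Masson \cite{IM1} computed $a_1(x)$ in dimension four. They showed that for $d$ even and $r<d/2$ there is an \emph{explicit} formula, namely a finite sum of products of functions of $u$ and of derivatives of the coefficients. They conjectured that in each dimension some $a_r$ has no such formula. Later they obtained $\cR_1$ in all dimensions \cite{IM2} and, with a computer, $\cR_2$ \cite{IM3} (indices are doubled in these two papers). On noncommutative tori, after \cite{CT,CM,CF}, van Nuland, Sukochev and Zanin \cite{NSZ} found a recursion valid at every order over a flat background. It generates $1046$ terms for $r=2$ and $140845$ for $r=3$. For other symbols there are results under algebraic hypotheses on $H$ \cite{AB,MT,BW,Sau}, and general algorithms in which an integral over $\xi$ must be evaluated case by case \cite{Av2,SZ,BS}.

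We use two standard tools. The first is the symbol calculus \cite{Se,Gi}. Put $a\,\#\,a':=\sum_\alpha\frac1{\alpha!}((-i\partial_\xi)^\alpha a)(\partial_x^\alpha a')$. Let $b=\sum_jb_j$ be the formal inverse of the symbol of $P-\lambda$ for this product, with $b_j$ homogeneous of degree $-2-j$ in $(\xi,\lambda^{1/2})$. Then, for an anticlockwise contour $\mathcal C$ around $\R_+$,
\begin{equation}\label{Seeley}
\cR_r(x)=\frac{|g|^{-1/2}}{(2\pi)^d}\int d\xi\;\frac{i}{2\pi}\int_{\mathcal C}d\lambda\,e^{-\lambda}\,b_{2r}(x,\xi,\lambda).
\end{equation}
The second is the residue $\Res Q:=(2\pi)^{-d}\int_M\int_{|\xi|=1}\tr\sigma_{-d}(Q)$. It is a trace on classical pseudodifferential operators and vanishes on differential operators. For $Q$ differential, the coefficient of $t^{-1}$ in $\Tr(Qe^{-tP})$ is $\frac12\Res(QP^{-1})$, where $P^{-1}$ is a parametrix. By Duhamel's formula, a smooth family $P_\tau$ of operators \eqref{P} in even dimension therefore satisfies (see \cite{Wo,Sc})
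\begin{equation}\label{variation}
\tfrac{d}{d\tau}\,a_{d/2}(P_\tau)=-\tfrac12\Res(\dot P_\tau P_\tau^{-1}).
\end{equation}

Our strategy is to factorize $P$ before expanding anything. If $u^{\mu\nu}=g^{\mu\nu}u$, set
\begin{equation}\label{hL}
h:=u^{-1},\qquad L:=hP,\qquad\text{so that}\quad P-\lambda=u\,(L-\lambda h).
\end{equation}
The operator $L-\lambda h$ has a scalar principal symbol, and the matrix $h$ appears in it as a potential. We expand its inverse in Section~\ref{sec-formal} and integrate over $\lambda$ and $\xi$, at all orders at once, in Section~\ref{sec-int}. The outcome is Theorem~\ref{thm-closed}, a formula for $\cR_r$ on any Riemannian manifold, with no recursion and with $d$ entering through one exponent. Theorem~\ref{thm-transfer} is its covariant form and reduces $\cR_r$ to the classical coefficients. For instance
\[
\cR_{d/2-1}(x;P)=\cR_{d/2-1}(x;L)\,u^{-1}
\]
in every even dimension. The main theorem of \cite{IM1} is the trace of the case $d=4$.

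In Section~\ref{sec-surf} we drop the hypothesis on $u^{\mu\nu}$ when $d=2$. A factorization of $P$ into operators of order one then gives $a_1(P)$ (Theorem~\ref{thm-surface}). Section~\ref{sec-explicit} shows that, for $N\geq2$, formulae exist in exactly the following cases.
\begin{center}\small
\begin{tabular}{c|l|l}
 & explicit, for $u^{\mu\nu}=g^{\mu\nu}u$ (Theorem~\ref{thm-explicit}) & elementary, for all $u^{\mu\nu}$ (Theorem~\ref{thm-elementary})\\ \hline
$\cR_r(x)$ & $r=0$, or $d$ even and $r<d/2$ & $d=1$, or $(d,r)=(2,0)$\\
$a_r(x)$ & as above, or $(d,r)=(2,1)$ & as above\\
$a_r(P)$ & $r=0$, or $d$ even and $r\leq d/2$ & $d=1$, or $d=2$ and $r\leq1$
\end{tabular}
\end{center}
The first column proves the conjecture of \cite{IM1}. It also corrects the expectation expressed there that $\zeta_P(0)$ involves $\log u$. The second column shows that the four-dimensional theorem of \cite{IM1} has no elementary extension to all symbols.

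\section{Formal computation of the resolvent}\label{sec-formal}

Until the end of Section~\ref{sec-main} we take $u^{\mu\nu}=g^{\mu\nu}u$. Fix $x\in M$, coordinates $y$ centred at $x$ with $g^{\mu\nu}(0)=\delta^{\mu\nu}$, and any local frame of $V$. The symbol of $L-\lambda h$ is $|\xi|^2-\lambda h(0)-W(y,i\xi,\lambda)$, where
\begin{equation}\label{W}
W(y,\eta,\lambda):=\big(g^{\mu\nu}(y)-\delta^{\mu\nu}\big)\eta_\mu\eta_\nu+(hv^\mu)(y)\,\eta_\mu+(hw)(y)+\lambda\big(h(y)-h(0)\big).
\end{equation}
Write its Taylor series as $\sum_\gamma B_\gamma\,y^\alpha\eta^\beta\lambda^m$, with $B_\gamma$ in the matrix algebra $M_N$. We call $\gamma=(\alpha,\beta,m)$ a \emph{letter}, of \emph{weight}
\[
|\gamma|:=2+|\alpha|-|\beta|-2m .
\]
Only letters with $|\beta|+2m\leq2$ and $|\gamma|\geq1$ occur. For a \emph{word} $\Gamma=(\gamma_1,\dots,\gamma_k)$ with $\gamma_j=(\alpha_j,\beta_j,m_j)$, put
\[
|\Gamma|:=\textstyle\sum_j|\gamma_j|,\qquad m:=\sum_jm_j,\qquad \BB_\Gamma:=B_{\gamma_1}\otimes\dots\otimes B_{\gamma_k}.
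\]
In a sum over words, $k$ and $m$ always refer to the running word. There are finitely many words of each weight, and $k\leq|\Gamma|$.

Let $\pi_a$ be the eigenprojection of $h(0)$ for the eigenvalue $a>0$. Given a word and eigenvalues $h_0,\dots,h_k$ of $h(0)$, define the scalar function
\[
\phi_\Gamma(\xi,\lambda):=\rho_kT_k\,\rho_{k-1}\cdots\rho_1T_1\,\rho_0,\qquad \rho_j:=(|\xi|^2-\lambda h_j)^{-1},\quad T_j:=(i\xi)^{\beta_j}(-i\partial_\xi)^{\alpha_j},
\]
where each $T_j$ differentiates everything to its right.

\begin{lemma}\label{lem-words}
Let
\[
c_j:=\sum_{|\Gamma|=j}\ \sum_{h_0,\dots,h_k}\lambda^m\phi_\Gamma\;\pi_{h_0}B_{\gamma_1}\pi_{h_1}\cdots B_{\gamma_k}\pi_{h_k}.
\]
Then, at $y=0$, we have $b_j=\sum_{|\alpha|\leq j}\frac1{\alpha!}\big((-i\partial_\xi)^\alpha c_{j-|\alpha|}\big)\,\partial^\alpha h(0)$.
\end{lemma}

\begin{proof}
Put $c:=b\,\#\,u$, so that $b=c\,\#\,h$. We must show that the homogeneous parts of $c$ at $y=0$ are the $c_j$. By \eqref{hL}, $c$ is a left inverse of the symbol of $L-\lambda h$. The product $\#$ differentiates its left factor in $\xi$ only, so this identity can be restricted to $y=0$. It becomes
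\[
c=\Big[1+\sum_\gamma\lambda^m\big((i\xi)^\beta(-i\partial_\xi)^\alpha c\big)B_\gamma\Big]\big(|\xi|^2-\lambda h(0)\big)^{-1}.
\]
The term indexed by $\gamma$ lowers the degree by $|\gamma|$. Iterate this relation and decompose each inverse along the $\pi_a$.
\end{proof}

\section{Computation of the integrals}\label{sec-int}

Let $\Delta_k:=\{1=s_0\geq s_1\geq\dots\geq s_k\geq s_{k+1}=0\}$, with the measure $ds=ds_1\cdots ds_k$, and put $\tau_i(s):=s_i-s_{i+1}$. The simplex $\Delta_0$ is a point of mass one. For $1\leq j,l\leq k$ introduce formal vectors $y_j,\eta_j$ and the symmetric pairings
\begin{equation}\label{pairings}
\begin{gathered}
\langle y_j^\mu\,y_l^\nu\rangle:=2(1-s_j)s_l\,\delta^{\mu\nu}\quad(j\leq l),\qquad
\langle \eta_j^\mu\,\eta_l^\nu\rangle:=-\tfrac12\,\delta^{\mu\nu},\\
\langle \eta_j^\mu\,y_l^\nu\rangle:=(s_l-\mathbf 1_{l\leq j})\,\delta^{\mu\nu}.
\end{gathered}
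\end{equation}
Let $\Pi_\Gamma(s)$ be the sum, over all partitions into pairs of the factors of the monomial $\prod_jy_j^{\alpha_j}\eta_j^{\beta_j}$, of the product of the pairings. It is a polynomial in $s$ which does not depend on $P$. The rules \eqref{pairings} are those of the Brownian bridge, familiar from worldline computations for scalar symbols \cite{FHSS}.

For $\tau\in\R_+^{k+1}$ let
\[
Y_\Gamma(\tau,\xi):=e^{-\tau_k|\xi|^2}\,T_k\,e^{-\tau_{k-1}|\xi|^2}\cdots T_1\,e^{-\tau_0|\xi|^2}.
\]
This is a polynomial in $(\tau,\xi)$ times $e^{-(\tau_0+\dots+\tau_k)|\xi|^2}$.

\begin{lemma}\label{lem-wick}
For $s\in\Delta_k$, we have $\int d\xi\,Y_\Gamma(\tau(s),\xi)=\pi^{d/2}\,\Pi_\Gamma(s)$.
\end{lemma}

\begin{proof}
The operator $T_j$ is obtained by applying $(-i\partial_{p_j})^{\alpha_j}\partial_{q_j}^{\beta_j}$, at $p_j=q_j=0$, to the operator $F\mapsto e^{iq_j\cdot\xi}F(\xi+p_j)$. With these operators in place of the $T_j$, the function $Y_\Gamma$ becomes
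\[
\exp\Big(-\sum_{n=0}^k\tau_n\Big|\xi+\sum_{l>n}p_l\Big|^2+i\sum_{j=1}^kq_j\cdot\Big(\xi+\sum_{l>j}p_l\Big)\Big).
\]
Use $\sum_{n<l}\tau_n=1-s_l$ and substitute $\xi=\xi'-\sum_l(1-s_l)p_l$. The exponent is then
\[
-|\xi'|^2+i\sum_jq_j\cdot\xi'-\sum_{j,l}(1-s_{\min(j,l)})\,s_{\max(j,l)}\,p_j\cdot p_l+i\sum_{j,l}(s_l-\mathbf 1_{l\leq j})\,q_j\cdot p_l .
\]
The integral over $\xi'$ gives a factor $\pi^{d/2}$ and replaces the first two terms by $-\frac14|\sum_jq_j|^2$. The result is $\pi^{d/2}\exp\frac12\langle\Lambda\,\Lambda\rangle$ with $\Lambda=\sum_j(ip_j\cdot y_j+q_j\cdot\eta_j)$. Its derivatives at the origin are the stated sums over pairs.
\end{proof}

\begin{proposition}\label{prop-int}
For every word, $\xi\mapsto\frac i{2\pi}\int_{\mathcal C}d\lambda\,e^{-\lambda}\lambda^m\phi_\Gamma$ is a Schwartz function. If $|\Gamma|=2r$, its integral is
\[
\pi^{d/2}\int_{\Delta_k}ds\;\Pi_\Gamma(s)\,f^{(m)}\Big(\sum_i\tau_i(s)h_i\Big),\qquad\text{where } f(z):=z^{\omega},\quad\omega:=\tfrac d2-r-1 .
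\]
\end{proposition}

\begin{proof}
For $\lambda<0$ we have $\rho_i=\int_0^\infty d\tau_i\,e^{-\tau_i(|\xi|^2-\lambda h_i)}$, so that $\phi_\Gamma=\int d\tau\,e^{\lambda\sum\tau_ih_i}\,Y_\Gamma(\tau,\xi)$. Take $t=\sum\tau_ih_i$ as a new variable. This means $\tau=t\,\tau(s)/C$ with $C:=\sum\tau_i(s)h_i$, and $d\tau=t^kC^{-k-1}dt\,ds$. Hence
\[
\phi_\Gamma=\int_0^\infty dt\,e^{\lambda t}\,\psi(t,\xi),\qquad\psi(t,\xi):=t^k\int_{\Delta_k}ds\;C^{-k-1}\,Y_\Gamma\big(t\,\tau(s)/C,\xi\big).
\]
As a function of $\lambda$, $\phi_\Gamma$ is rational, vanishes at infinity and has its poles in $\R_+$. Partial fractions and the injectivity of the Laplace transform give $\frac i{2\pi}\int_{\mathcal C}d\lambda\,e^{-t\lambda}\phi_\Gamma=\psi(t,\xi)$. The function in the statement is thus $(-\partial_t)^m\psi(t,\xi)$ at $t=1$. It is Schwartz because $C$ stays in a compact subset of $(0,\infty)$.

If $|\Gamma|=2r$, then $\sum_j(|\alpha_j|-|\beta_j|)=2(r-k+m)$. So $Y_\Gamma(\theta\tau,\xi)=\theta^{r-k+m}\,Y_\Gamma(\tau,\theta^{1/2}\xi)$ for $\theta>0$, and Lemma~\ref{lem-wick} gives
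\[
\int d\xi\,\psi(t,\xi)=\pi^{d/2}\,t^{m-\omega-1}\int_{\Delta_k}ds\;\Pi_\Gamma(s)\,C^{\omega-m}.
\]
Finally, $(-\partial_t)^m\,t^{m-\omega-1}$ equals $\omega(\omega-1)\cdots(\omega-m+1)$ at $t=1$.
\end{proof}

\section{All the coefficients for $u^{\mu\nu}=g^{\mu\nu}u$}\label{sec-main}

\subsection{Summing over the words}

As in \cite{IM1}, a tensor $A_0\otimes\dots\otimes A_k$ acts on $B_1\otimes\dots\otimes B_k$ and gives $A_0B_1A_1\cdots B_kA_k$. For $T\in M_N$ let
\[
C_k(s,T):=\sum_{i=0}^k\tau_i(s)\;1^{\otimes i}\otimes T\otimes1^{\otimes(k-i)}\in M_N^{\otimes(k+1)}.
\]
Writing $h$ for $h(0)$ inside $C_k$, functional calculus reads
\[
f(C_k(s,h))[B_1\otimes\dots\otimes B_k]=\sum_{h_0,\dots,h_k}f\Big(\sum_i\tau_i(s)h_i\Big)\,\pi_{h_0}B_1\pi_{h_1}\cdots B_k\pi_{h_k}.
\]
For $f$ smooth on $(0,\infty)$, define the finite sum
\begin{equation}\label{Phi}
\Phi_r(f):=\sum_{|\Gamma|=2r}\int_{\Delta_k}ds\;\Pi_\Gamma(s)\;f^{(m)}\big(C_k(s,h)\big)[\BB_\Gamma]\ \in M_N .
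\end{equation}

\begin{lemma}\label{lem-insert}
Add to $W$ a term $\epsilon T$, where $T$ is a constant matrix commuting with $h(0)$. The coefficient of $\epsilon^n$ in the new $\Phi_{r+n}(f)$ is given by \eqref{Phi}, with $f^{(m)}(C_k(s,h))$ multiplied by $C_k(s,T)^n/n!$.
\end{lemma}

\begin{proof}
The new term belongs to the letter $(0,0,0)$, of weight $2$. The coefficient is obtained by inserting $n_i$ copies of $T$ in the $i$-th gap of a word of weight $2r$, with $\sum_in_i=n$. These copies carry neither $y$ nor $\eta$, so $\Pi_\Gamma$ does not change. They commute with the $\pi_a$, so the argument of $f^{(m)}$ does not change either. The integral over the inserted variables $s$ gives $\prod_i\tau_i(s)^{n_i}/n_i!$, and the multinomial theorem concludes.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm-closed}
Let $P=-[u\,g^{\mu\nu}\partial_\mu\partial_\nu+v^\mu\partial_\mu+w]$, with $u$ positive definite, on a closed Riemannian manifold of any dimension $d\geq1$. For every $r\geq0$,
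\begin{equation}\label{closed}
\cR_r(x)=(4\pi)^{-d/2}\;\Phi_r\big(z^{d/2-r-1}\big)\;u(x)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Insert Lemma~\ref{lem-words} in \eqref{Seeley}. After the integration in $\lambda$, the terms with $\alpha\neq0$ are derivatives of Schwartz functions of $\xi$, so their integrals vanish. The remaining term $c_{2r}\,h(0)$ is evaluated by Proposition~\ref{prop-int}.
\end{proof}

The words in \eqref{closed} have at most $2r$ letters, while the expansion of \cite{IM1} needs tensors with up to $4r$ factors. A monomial of $\Pi_\Gamma$ in the $\tau_i$ amounts to repeating some $h_i$, as in the proof of Lemma~\ref{lem-insert}. So the integrals in \eqref{closed} are combinations of the elementary functions $I_{\alpha,k}$ of \cite{IM1}, evaluated at eigenvalues of $u^{-1}$.

We now give the covariant version. There are a unique connection $\nabla$, of curvature $\Omega$, and a unique endomorphism $E$ such that $L=-(\nabla^\mu\nabla_\mu+E)$ \cite{Gi}. Let $e_n(L):=(4\pi)^{d/2}\,\cR_n(x;L)$ be the classical coefficients. They are polynomials in $E$, $\Omega$, the Riemann tensor and their covariant derivatives. With $R$ the scalar curvature, $e_0=1$, $e_1=E+\frac16R$ and
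\[
e_2=\tfrac12e_1^2+\tfrac1{12}\Omega_{\mu\nu}\Omega^{\mu\nu}+\tfrac1{180}\big(|\mathrm{Riem}|^2-|\mathrm{Ric}|^2\big)+\tfrac16\nabla^\mu\nabla_\mu\big(E+\tfrac15R\big).
\]
Passing from $L$ to $L-\epsilon h$ just replaces $E$ by $E+\epsilon h$.

\begin{theorem}\label{thm-transfer}
Let $P$ be as in Theorem~\ref{thm-closed}, $h=u^{-1}$, $L=hP$ and $\omega=d/2-r-1$.

i) For all $d$ and $r$, and any number $c>\frac12\|h(x)\|$, the following series converges at $x$ and
\[
\cR_r(x)=(4\pi)^{-d/2}\sum_{n\geq0}\binom{\omega}{n}c^{\,\omega-n}\;\partial_\epsilon^n\,e_{r+n}\big(L-\epsilon(h-c)\big)\big|_{\epsilon=0}\;h .
\]

ii) If $d$ is even and $r<d/2$, then $\cR_r(x)=(4\pi)^{-d/2}\,\partial_\epsilon^{\,\omega}\,e_{d/2-1}(L-\epsilon h)\big|_{\epsilon=0}\;h$.

iii) If $d$ is even, then $a_{d/2}(P)=(4\pi)^{-d/2}\int_M\tr e_{d/2}(L)$.
\end{theorem}

\begin{proof}
We claim that for every $c\in\R$ and $n\in\N$,
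\begin{equation}\label{moments}
\Phi_r\big((z-c)^n\big)=\partial_\epsilon^n\,e_{r+n}\big(L-\epsilon(h-c)\big)\big|_{\epsilon=0}.
\end{equation}
Apply Theorem~\ref{thm-closed} to $L-\epsilon(h-c)$, for which the matrix $u$ is $1$. The function \eqref{W} of this operator does not contain $\lambda$ and equals $W(y,\eta,\epsilon)+\epsilon(h(0)-c)$. A letter $\gamma=(\alpha,0,1)$ of $P$ now contributes $\epsilon B_\gamma$ to the letter $(\alpha,0,0)$, of weight $|\gamma|+2$. By Lemma~\ref{lem-insert}, the coefficient of $\epsilon^n$ in $e_{r+n}$ is therefore
\[
\sum_{|\Gamma|=2r,\ m\leq n}\int_{\Delta_k}ds\;\Pi_\Gamma(s)\,\frac{(C_k(s,h)-c)^{n-m}}{(n-m)!}[\BB_\Gamma]=\frac1{n!}\,\Phi_r\big((z-c)^n\big).
\]
This is \eqref{moments}, and the case $c=0$, $n=\omega$ gives ii). The series $z^\omega=\sum_n\binom\omega nc^{\omega-n}(z-c)^n$ converges with all its derivatives on compact subsets of $(0,2c)$. This interval contains the spectrum of $h(x)$, and i) follows.

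For iii), apply \eqref{variation} to $P_\tau=u^\tau L$. The derivative is $-\frac12\Res(\log u)=0$.
\end{proof}

\begin{remark}
For scalar $u$, assertion iii) and the case $r=d/2-1$ of ii) are the conformal invariance properties of \cite{BO,PR}. The variational proof of iii) is that of \cite{BO}, also used in \cite{CM}. The matrix $\Phi_r(e^{\epsilon z})$ is a term of a derivative expansion of the heat kernel of $L-\epsilon h$, of the kind computed to fourth order by Salcedo \cite{Sal}. Theorem~\ref{thm-closed} says that replacing the exponential by a power turns such an expansion into the heat coefficients of $P$.
\end{remark}

\subsection{Some special cases}

For $d=2r+2$, assertion ii) reads
\[
a_r(x)=(4\pi)^{-r-1}\tr\big[e_r(L)\,u^{-1}\big].
\]
For $r=1$ this is the four-dimensional result of \cite{IM1}. Indeed, for constant $g$,
\[
uE=w-\tfrac12\partial_\mu v^\mu+\tfrac12(\partial_\mu u)u^{-1}v^\mu-\tfrac14g_{\mu\nu}v^\mu u^{-1}v^\nu
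\]
is the matrix $\ell$ of \cite[Theorem 4.1]{IM1}. More generally, the known $e_n$ with $n\leq5$ give, in terms of curvatures, every $\cR_r$ with $r<d/2$ in even dimensions $d\leq12$.

To get $\cR_1$ in any dimension, use normal coordinates and a frame parallel for $\nabla$ along the rays. The connection form and its divergence vanish at $0$, and the only nonzero coefficients of weight one are the $\partial_\mu h$. The scalar terms coming from $g$ give a multiple of $f(h)$, which is fixed by the value of $e_1$. With $C_k=C_k(s,h)$, formula \eqref{Phi} becomes
\begin{multline}\label{Phi1}
\Phi_1(f)=\tfrac16R\,f(h)+\int_{\Delta_1}ds\,\Big(f(C_1)[E]+(1-s_1)s_1\,f'(C_1)[\nabla^\mu\nabla_\mu h]\Big)\\
+2\int_{\Delta_2}ds\,(1-s_1)s_2\,f''(C_2)[\nabla_\mu h\otimes\nabla^\mu h].
\end{multline}
With \eqref{closed}, this is a short form of the result of \cite{IM2}.

\section{Arbitrary symbols for $d=2$}\label{sec-surf}

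Here $M$ is a surface and $P$ is any selfadjoint operator \eqref{P}. We take $M$ oriented; otherwise one passes to the orientation cover, which doubles $a_1(P)$.

\subsection{A normal form}

In a local oriented orthonormal frame, put $\zeta:=\xi_1+i\xi_2$ and, for any connection on $V$, $\nabla_\pm:=\nabla_1\pm i\nabla_2$. By Lemma~\ref{lem-FR}, there are a unique $A>0$ and a unique $Z$ of spectral radius less than $1$ such that
\begin{equation}\label{factor}
H(x,\xi)=(\zeta-Z\bar\zeta)^*\,A\,(\zeta-Z\bar\zeta).
\end{equation}
They are smooth in $x$, and the mean $G$ of $H^{-1}$ over the unit circle is the unique solution of the linear equation
\begin{equation}\label{Stein}
G-ZGZ^*=A^{-1}.
\end{equation}
A rotation of the frame multiplies $\zeta$ by some $e^{i\theta}$. By uniqueness it fixes $A$ and multiplies $Z$ by $e^{2i\theta}$. Thus
\[
D:=\nabla_+-Z\,\nabla_-
\]
is a globally defined elliptic operator from $V$ to $V\otimes T^{*\,0,1}M$. We normalize the metric of this line bundle so that the local frames used here are unitary.

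\begin{proposition}\label{prop-normal}
There are a unique unitary connection $\nabla$ and a unique endomorphism $q$ such that $P=D^*AD-q$.
\end{proposition}

\begin{proof}
Let $D_0$ be built from some unitary connection $\nabla^0$. The operator $P-D_0^*AD_0$ is selfadjoint of order at most one, so its symbol of order one has the form $S\bar\zeta+S^*\zeta$. Any unitary connection is $\nabla^0+i\phi$ with $\phi_1,\phi_2$ hermitian, and it is determined by the arbitrary matrix $\phi_+:=\phi_1+i\phi_2$. It gives
\begin{equation}\label{B}
D=D_0+iB,\qquad B:=\phi_+-Z\phi_+^* .
\end{equation}
The operator $D^*AD-D_0^*AD_0$ has the principal symbol $(\bar\zeta-Z^*\zeta)AB+B^*A(\zeta-Z\bar\zeta)$. Hence $P-D^*AD$ has order zero exactly when $X:=AB$ solves $X-X^*Z=S$. The real linear maps $\phi_+\mapsto\phi_+-Z\phi_+^*$ and $X\mapsto X-X^*Z$ are bijective. Indeed, elements of their kernels satisfy $\phi_+=Z\phi_+Z^*$ and $X=Z^*XZ$, and they vanish because $Z^n\to0$.
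\end{proof}

\subsection{The coefficient $a_1(P)$}

\begin{theorem}\label{thm-surface}
Let $P$ be a selfadjoint operator \eqref{P} on a closed oriented surface, written as in Proposition~\ref{prop-normal}, and let $\Omega$ be the curvature of $\nabla$. Then
\begin{equation}\label{a1surface}
a_1(P)=\frac1{4\pi}\int_M\tr\big[\tfrac16R+i\Omega_{12}+Gq\big]=\frac N6\,\chi(M)+\frac12\deg V+\frac1{4\pi}\int_M\tr(Gq).
\end{equation}
\end{theorem}

\begin{proof}
For $0\leq\tau\leq1$, the operator $D_\tau:=A^{\tau/2}(\nabla_+-\tau Z\nabla_-)$ is elliptic. Put $P_\tau:=D_\tau^*D_\tau$. By \eqref{variation} and the trace property,
\[
\tfrac d{d\tau}a_1(P_\tau)=-\tfrac12\Res\big(\dot D_\tau D_\tau^{-1}\big)-\tfrac12\Res\big(\dot D_\tau^*(D_\tau^*)^{-1}\big).
\]
By the construction of the parametrix, $\sigma_{-2}(\dot D_\tau D_\tau^{-1})$ is at each point a rational function of $(\zeta,\bar\zeta)$, homogeneous of degree $-2$, whose denominator is a power of $\det(\zeta-\tau Z\bar\zeta)$. On the circle $|\zeta|=1$ it thus equals $\zeta^{-2}F(\zeta^{-2})$, where $F(z)$ is rational with denominator a power of $\det(1-z\tau Z)$. So $F$ is holomorphic near the closed unit disc, and the integral over the circle vanishes. The second residue vanishes for the same reason, with $\zeta$ and $\bar\zeta$ exchanged. Therefore $a_1(P_1)=a_1(P_0)$.

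The operator $P_0=\nabla_+^*\nabla_+=-(\nabla^\mu\nabla_\mu+i\Omega_{12})$ has a scalar symbol, so $a_1(P_0)=\frac1{4\pi}\int_M\tr[\frac16R+i\Omega_{12}]$. Finally, \eqref{variation} gives
\[
\tfrac d{d\tau}a_1(P_1-\tau q)=\tfrac12(2\pi)^{-2}\int_M\int_{|\xi|=1}\tr(qH^{-1})=\frac1{4\pi}\int_M\tr(Gq),
\]
and $P=P_1-q$. The second equality in \eqref{a1surface} follows from the Gauss--Bonnet and Chern--Weil formulae.
\end{proof}

\subsection{Application to the Gauss--Bonnet formula}

Suppose that $\nabla^0$ is a flat unitary connection. To any positive symbol $u^{\mu\nu}$ associate
\[
\widetilde P:=-\nabla^0_\mu\,G^{1/2}u^{\mu\nu}G^{1/2}\,\nabla^0_\nu,\qquad P_u:=G^{-1/2}\widetilde P\,G^{-1/2}.
\]
This is the recipe by which Sukochev and Zanin \cite{SZ} define a Laplace--Beltrami operator on noncommutative tori, for a more restricted class of metrics.

\begin{corollary}
Let $A$, $Z$ and $B$ be attached to $\widetilde P$ and $\nabla^0$ by \eqref{factor} and \eqref{B}. Then
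\[
a_1(P_u)=\frac N6\,\chi(M)+\frac1{4\pi}\int_M\tr(B^*AB)\ \geq\ \frac N6\,\chi(M),
\]
with equality if and only if $(1-ZZ^*)^{-1}-(1-Z^*Z)^{-1}$ is parallel for $\nabla^0$.
\end{corollary}

\begin{proof}
Formula \eqref{variation} applied to $G^{-\tau/2}\widetilde PG^{-\tau/2}$ gives $a_1(P_u)=a_1(\widetilde P)$. The inverse of the symbol of $\widetilde P$ has mean $1$, so $A=(1-ZZ^*)^{-1}$ by \eqref{Stein}. Write $D_0=\kappa^\mu\nabla^0_\mu$, with $\kappa^1=1-Z$ and $\kappa^2=i(1+Z)$. Both $\widetilde P$ and $D_0$ kill local parallel sections, so $q=B^*AB-i\nabla^0_\mu(\kappa^{\mu*}AB)$. The trace of the last term is a divergence and $\deg V=0$, so \eqref{a1surface} gives the formula.

The antisymmetric part of $\kappa^{\mu*}A\kappa^\nu$ is $i\varepsilon^{\mu\nu}(A-Z^*AZ)$. Hence $D_0^*AD_0-\widetilde P=-i\varepsilon^{\mu\nu}\big(\nabla^0_\mu(A-Z^*AZ)\big)\nabla^0_\nu$. Thus $B=0$ exactly when $A-Z^*AZ=1+(1-ZZ^*)^{-1}-(1-Z^*Z)^{-1}$ is parallel.
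\end{proof}

Equality holds in the conformal situation $Z=0$, as in \cite{CT}. The inequality is strict for the symbol \eqref{factor} with $A=(1-ZZ^*)^{-1}$, whenever $Z$ is small, supported in a disc and not everywhere normal.

\section{About the existence of formulae}\label{sec-explicit}

Fix $d$, $r$ and $N\geq2$. We consider selfadjoint operators on oriented manifolds, written in oriented charts and unitary frames. A \emph{formula} for $\cR_r(x)$ or $a_r(x)$ is a function of finitely many derivatives at $x$ of $g$, $u^{\mu\nu}$, $v^\mu$, $w$ which equals this quantity. A formula for $a_r(P)$ is such a function which is independent of the chart and frame and has integral $a_r(P)$. A formula for one of the three objects in \eqref{three} yields one for the next.

All our counterexamples have $N=2$ and live on a flat torus. For larger $N$, add copies of the flat Laplacian. When the coefficients are constant, a formula for $a_r(P)$ must equal $a_r(x)$. We also use the identity
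\begin{equation}\label{shift}
\cR_r(x;P-\epsilon)=\sum_{r'\leq r}\frac{\epsilon^{r-r'}}{(r-r')!}\,\cR_{r'}(x;P),
\end{equation}
and we write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices.

\subsection{Explicit formulae for $u^{\mu\nu}=g^{\mu\nu}u$}

Following \cite{IM1}, a formula is \emph{explicit} if it is a finite sum of terms $f_0(u)B_1f_1(u)\cdots B_kf_k(u)$, or the trace of such a sum, with scalar coefficients depending on $g$ and its derivatives. The $f_i$ are continuous functions, and each $B_i$ is one of $u,v^\mu,w$ or one of their derivatives.

\begin{theorem}\label{thm-explicit}
Within the class $u^{\mu\nu}=g^{\mu\nu}u$, and for each $N\geq2$:

i) $\cR_r(x)$ has an explicit formula if and only if $r=0$, or $d$ is even and $r<d/2$.

ii) $a_r(x)$ has one if and only if $r=0$, or $d$ is even and $r<d/2$, or $(d,r)=(2,1)$.

iii) $a_r(P)$ has one if and only if $r=0$, or $d$ is even and $r\leq d/2$.
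\end{theorem}

\begin{proof}
We will take traces of terms with $k=2$. The trace forces $(h_0,h_1,h_2)=(a,b,a)$, and the argument of $f^{(m)}$ becomes
\[
C:=\sigma a+(1-\sigma)b,\qquad\sigma:=1-s_1+s_2 .
\]
The images under $s\mapsto\sigma$ of the measures $ds$, $s_2\,ds$, $(1-s_1)\,ds$ and $(1-s_1)s_2\,ds$ on $\Delta_2$ have the densities $\sigma$, $\frac12\sigma^2$, $\frac12\sigma^2$ and $\frac16\sigma^3$ on $[0,1]$.

\emph{Existence.} We have $\cR_0=(4\pi)^{-d/2}u^{-d/2}$. The $e_n(L-\epsilon h)$ are polynomials in the derivatives of $h$, $hv^\mu$ and $hw$, and $\partial h=-u^{-1}(\partial u)u^{-1}$. So assertions ii) and iii) of Theorem~\ref{thm-transfer} are explicit formulae.

It remains to treat $a_1(x)$ for $d=2$, a case which can also be extracted from \cite{IM2}. Take $f(z)=z^{-1}$ in \eqref{Phi1}. After symmetrization in $(a,b)$, the last term contributes to $\tr[\Phi_1(f)h]$ the sum
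\[
\tfrac13\sum_{a,b}\tr\big(\pi_a\nabla_\mu h\,\pi_b\nabla^\mu h\big)\int_0^1d\sigma\,\big[a\sigma^3+b(1-\sigma)^3\big]C^{-3}.
\]
For $a\neq b$ the bracket equals $(a-b)^{-2}[C^3-3abC+ab(a+b)]$. Since $\int_0^1C^{-2}=\frac1{ab}$ and $\int_0^1C^{-3}=\frac{a+b}{2a^2b^2}$, the integral is $\frac1{2ab}$, and this extends to $a=b$ by continuity. Thus
\[
a_1(x)=\tfrac1{4\pi}\tr\big[E+\tfrac16R-\tfrac16\,u\,\nabla^\mu\nabla_\mu h+\tfrac16\,u(\nabla_\mu h)\,u(\nabla^\mu h)\big],
\]
which is explicit.

\emph{Nonexistence.} Let $u=\operatorname{diag}(a^{-1},b^{-1})$ be constant and $J:=i\sigma_2$. For real $\epsilon_1,\dots,\epsilon_5$, the operator
\[
P=-\big[u\,\delta^{\mu\nu}\partial_\mu\partial_\nu+\epsilon_1J\partial_1+(\epsilon_2+\epsilon_3\sin y^1)\,\sigma_1+\epsilon_4u+\epsilon_5\big]
\]
is selfadjoint. Let $\cF$ be the algebra of finite sums $\sum_i\varphi_i(a)\psi_i(b)$ of functions on $(0,\infty)^2$. At $y=0$ and for fixed $\epsilon_1,\dots,\epsilon_5$, an explicit formula has its entries in $\cF$. By Theorem~\ref{thm-closed}, $\cR_r(0)$ is a polynomial in the $\epsilon_i$ of degree at most $2r$. By interpolation, if $\cR_r(x)$ or $a_r(x)$ is explicit, then every coefficient of the corresponding polynomial has its entries in $\cF$. The same holds for $a_r(P)$ after setting $\epsilon_3=0$.

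Let $j\leq r'\leq r$. By \eqref{shift}, \eqref{closed} and Lemma~\ref{lem-insert} with $T=1$, the coefficient of $\epsilon_4^{r'-j}\epsilon_5^{r-r'}$ in $\cR_r(0)$ is a positive multiple of $\Phi_j(f)h$. Here $f(z)=z^{d/2-r'-1}$, and $\Phi_j$ is computed with $\epsilon_4=\epsilon_5=0$. The terms of $W$ of weight at most $4$ are then $\epsilon_1hJ\,\eta_1$, $\epsilon_2h\sigma_1$ and $\epsilon_3h\sigma_1\,y^1$, of weights $1$, $2$ and $3$. Denote the coefficient of a monomial by brackets. The pairings \eqref{pairings} and the densities above give
\begin{align}
[\epsilon_1^2]\,\tr\big(\Phi_1(f)h\big)&=\tfrac12\,ab\int_0^1d\sigma\;Cf(C),\label{c1}\\
[\epsilon_2^2]\,\tr\big(\Phi_2(f)h\big)&=ab\int_0^1d\sigma\;Cf(C),\label{c2}\\
[\epsilon_1\epsilon_3]\,\tr\big(\Phi_2(f)h\big)&=ab\int_0^1d\sigma\,\big[a\sigma^2-b(1-\sigma)^2\big]f(C),\label{c3}\\
[\epsilon_2]\,\big(\Phi_1(f)h\big)_{12}&=ab\int_0^1d\sigma\;f(C).\label{c4}
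\end{align}
(Two words contribute to \eqref{c3}, with $\Pi_\Gamma=s_2$ and $\Pi_\Gamma=s_1-1$.) Lemma~\ref{lem-rank} now gives a contradiction in each remaining case.

-- For $a_r(P)$ with $d$ odd and $r\geq1$, take $r'=1$ in \eqref{c1}. The integral is $\int_0^1C^{d/2-1}$.

-- For $a_r(P)$ with $d$ even and $r>d/2$, take $r'=d/2+1$ in \eqref{c2}. The integral is $\int_0^1C^{-1}$.

-- For $a_{d/2}(x)$ with $d\geq4$ even, take $r'=d/2$ in \eqref{c3}. The bracket equals $\sigma C-(1-\sigma)b$, so the integral is $\frac12-b\int_0^1(1-\sigma)C^{-1}$.

-- For $\cR_1(x)$ with $d=2$, take $r'=1$ in \eqref{c4}. The integral is $\int_0^1C^{-1}$.
\end{proof}

\begin{remark}
The idea of testing a spectral function for membership in $\cF$ comes from \cite[Section 5.2]{IM1}, where it is applied to one term for $d=r=1$. For $P$ positive and invertible and $d$ even, $\zeta_P(0)=a_{d/2}(P)$. So $\zeta_P(0)$ is always explicit, although the density $a_{d/2}(x)$ is not when $d\geq4$.
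\end{remark}

\subsection{Elementary formulae for arbitrary symbols}

We now allow every positive symbol and a much larger class of formulae. A function of one variable is elementary if it is obtained from the variable and constants by finitely many algebraic operations, exponentials and logarithms. We call a formula \emph{elementary} if, along every segment of admissible data, its entries are elementary functions of the parameter on some open subinterval. For instance, semialgebraic formulae are elementary.

\begin{theorem}\label{thm-elementary}
Within the class of all selfadjoint operators \eqref{P}, and for each $N\geq2$:

i) $\cR_r(x)$ has an elementary formula if and only if $d=1$ or $(d,r)=(2,0)$. The same is true of $a_r(x)$.

ii) $a_r(P)$ has one if and only if $d=1$, or $d=2$ and $r\leq1$.

\noindent In all these cases there is a semialgebraic formula.
\end{theorem}

\begin{proof}
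\emph{Existence.} For $d=1$, Theorem~\ref{thm-closed} covers every symbol, and all the exponents are in $\frac12+\Z$. For distinct $h_i$, repeated integration by parts expresses the integrals in \eqref{Phi} as rational functions of the $\sqrt{h_i}$. Being continuous, they are semialgebraic everywhere. For $d=2$ we have $\cR_0=G/4\pi$, and $a_1(P)$ is given by the first integral in \eqref{a1surface}. The matrices $A,Z,G$ are smooth semialgebraic functions of the symbol by Lemma~\ref{lem-FR}. The data $\nabla$, $\Omega$ and $q$ follow from them and from $P$ by differentiation and linear algebra.

\emph{Nonexistence.} By \eqref{shift} and interpolation in $\epsilon$, an elementary formula at order $r$ gives one at each lower order. So three cases suffice. In each of them we use a segment with parameter $0<\kappa<1$.

-- \emph{$a_0(P)$ for $d\geq3$.} Take $H=|\xi|^2+\kappa X$ with $X:=(\xi_1^2+\xi_2^2)\sigma_3+\xi_3(\xi_1\sigma_1+\xi_2\sigma_2)$. Then $X^2=(\xi_1^2+\xi_2^2)(\xi_1^2+\xi_2^2+\xi_3^2)$ is scalar, and $\tr e^{-H}=2e^{-|\xi|^2}\sum_n\kappa^{2n}X^{2n}/(2n)!$. With Pochhammer symbols, polar coordinates in $(\xi_1,\xi_2,\xi_3)$ give $\pi^{-d/2}\int e^{-|\xi|^2}X^{2n}=(\frac32)_{2n}\,n!/(\frac32)_n$. Therefore
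\begin{equation}\label{F}
a_0(x)=2(4\pi)^{-d/2}F(\kappa^2),\qquad F(t):=\sum_{n\geq0}\frac{(3/4)_n\,(5/4)_n}{(1/2)_n\,(3/2)_n}\,t^n .
\end{equation}
This is not elementary, by Lemma~\ref{lem-transc} ii).

-- \emph{$a_2(P)$ for $d=2$.} Take $H=|\xi|^2+\kappa X$ with $X:=(\xi_1^2-\xi_2^2)\sigma_1+\xi_1\xi_2\sigma_2$. In polar coordinates $(\rho,\theta)$ we have $X^2=\rho^4Q$ with $Q=\cos^22\theta+\frac14\sin^22\theta$. Let $Q_n$ be the mean of $Q^n$ over $\theta$. Averaging $(1-t^2Q)^{-1}$ gives
\[
\sum_{n\geq0}Q_n\,t^{2n}=\frac1{S(t)},\qquad S(t):=\sqrt{(1-t^2)(1-t^2/4)}.
\]
For the full symbol $H-\sigma_3$, the number $a_2(x)$ is the coefficient of $t^2$ in
\[
(2\pi)^{-2}\int d\xi\,\tr e^{-H+t\sigma_3}=2(2\pi)^{-2}\int d\xi\;e^{-\rho^2}\sum_n\frac{(\kappa^2\rho^4Q+t^2)^n}{(2n)!}.
\]
Hence
\[
a_2(x)=\frac1{4\pi}\sum_n\frac{Q_n\kappa^{2n}}{2n+1}=\frac1{4\pi\kappa}\int_0^\kappa\frac{dt}{S(t)},
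\]
which is not elementary, by Lemma~\ref{lem-transc} i).

-- \emph{$a_1(x)$ for $d=2$.} With the same $H$, take the full symbol $H+(\xi_2\sin y^1-\xi_1\sin y^2)\sigma_3$, which defines a selfadjoint operator. At $y=0$ the recursion for $b$ gives $b_1=0$ and $b_2=-i(\partial_\theta b_0)\,\sigma_3\,b_0$, where
\[
b_0=\frac{\rho^2-\lambda-\kappa X}{(\rho^2-\lambda)^2-\kappa^2\rho^4Q}.
\]
Since $\tr(\sigma_3X\partial_\theta X)=2i\rho^4$, we get, for $|\lambda|$ large,
\[
\tr b_2=\frac{2\kappa^2\rho^4}{[(\rho^2-\lambda)^2-\kappa^2\rho^4Q]^2}=\sum_{n\geq0}\frac{(2n+2)\,\kappa^{2n+2}\rho^{4n+4}\,Q^n}{(\rho^2-\lambda)^{2n+4}}.
\]
Deform $\mathcal C$ into a large circle. The contour integral replaces $(\rho^2-\lambda)^{-2n-4}$ by $e^{-\rho^2}/(2n+3)!$, so that
\[
a_1(0)=\frac1{4\pi}\sum_n\frac{2n+2}{2n+3}\,Q_n\kappa^{2n+2}=\frac1{4\pi}\Big[\frac{\kappa^2}{S(\kappa)}-\frac1\kappa\int_0^\kappa\frac{t^2\,dt}{S(t)}\Big].
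\]
Lemma~\ref{lem-transc} i) applies again.
\end{proof}

\section{Conclusion}

For $u^{\mu\nu}=g^{\mu\nu}u$, the heat coefficients of all orders and in all dimensions are values of the functionals \eqref{Phi} on power functions. The values of the same functionals on polynomials are classical heat coefficients, by \eqref{moments}. The number of words still grows quickly with $r$, as it does for a scalar symbol. For $r\geq1$ the matrix $\cR_r$ is explicit exactly when the power is a polynomial, and the trace and the integral over $M$ remove the obstruction only in the borderline cases of Theorem~\ref{thm-explicit}. For general symbols in dimension $d\geq2$, the only heat-trace coefficients with an elementary formula are $a_0(P)$ and $a_1(P)$ on surfaces, and the latter is given by \eqref{a1surface}.

\appendix
\section{Appendix}

\subsection{An algebraic result}

We use the matrix Fej\'er--Riesz theorem \cite{Ro}: if $H_0+H_1z+H_1^*z^{-1}$ is positive definite for $|z|=1$, then it equals $f(z)^*f(z)$ on this circle, where $f(z)=f_0+f_1z$ is invertible for $|z|\leq1$.

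\begin{lemma}\label{lem-FR}
A positive symbol $H$ on $\R^2$ has a unique factorization \eqref{factor} with $A>0$ and $Z$ of spectral radius less than $1$. The mean $G$ of $H^{-1}$ over the unit circle is the unique solution of \eqref{Stein}. The matrices $A,Z,G$ are smooth semialgebraic functions of $H$.
\end{lemma}

\begin{proof}
On $|\zeta|=1$, $H$ is a trigonometric polynomial of degree one in $z=\bar\zeta/\zeta$. Existence follows with $A=f_0^*f_0$ and $Z=-f_0^{-1}f_1$. For any such factorization, $H^{-1}=\sum_{m,n\geq0}z^{m-n}Z^mA^{-1}Z^{*n}$ on the circle. So $G=\sum_nZ^nA^{-1}Z^{*n}$, which is the only solution of \eqref{Stein} because $Z^n\to0$. The mean of $\bar zH^{-1}$ is $ZG$. Thus $H$ determines $G$, then $Z$, then $A$, and does so smoothly. The graph of $H\mapsto(A,Z,G)$ is defined by semialgebraic conditions.
\end{proof}

\subsection{Some transcendence results}

\begin{lemma}\label{lem-rank}
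Let $p(\sigma)=\sum_{j\leq n}p_j\sigma^j$ with $p_n\neq0$, and let $\beta\in\R$. Assume that $\beta=-1$, or that $n=0$ and $\beta\notin\Z$. Then $I(a,b):=\int_0^1d\sigma\,p(\sigma)\,(\sigma a+(1-\sigma)b)^\beta$ is not in $\cF$.
\end{lemma}

\begin{proof}
Put $\varphi(t):=I(e^t,1)$, so that $\varphi(t+t')=e^{\beta t'}I(e^t,e^{-t'})$. If $I\in\cF$, the translates of $\varphi$ span a finite-dimensional space of smooth functions. This space is closed under pointwise limits, hence under differentiation. So $\varphi$ solves a linear differential equation with constant coefficients and extends to an entire function. The substitution $e^\theta=\sigma e^t+1-\sigma$ gives
\[
(e^t-1)^{n+1}\varphi(t)=\sum_{j\leq n}p_j\,(e^t-1)^{n-j}\int_0^td\theta\,(e^\theta-1)^je^{(\beta+1)\theta}
\]
for real $t$, hence for all $t\in\C$. At $t=2\pi i$ the left side vanishes. The right side is $(-1)^n2\pi i\,p_n$ in the first case and $p_0(e^{2\pi i\beta}-1)/(\beta+1)$ in the second. Neither is zero.
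\end{proof}

\begin{lemma}\label{lem-transc}
The following functions are not elementary on any open subinterval of $(0,1)$:

i) the primitives of $1/S(t)$ and $t^2/S(t)$, where $S^2=(1-t^2)(1-t^2/4)$;

ii) the function $F$ of \eqref{F}.
\end{lemma}

\begin{proof}
i) This is classical. By Liouville's theorem \cite{Ros}, a meromorphic differential on the elliptic curve defined by $S$ has an elementary primitive only if it equals $dg_0+\sum_ic_i\,dg_i/g_i$, with $g_i$ meromorphic on the curve and $c_i\in\C$. The $c_i$ may be taken linearly independent over $\mathbb Q$. Our two differentials have no residues, so the $g_i$ with $i\geq1$ are constant and the differential is $dg_0$. The poles of $g_0$ are at most simple and lie at the two points above $t=\infty$. By Riemann--Roch, $g_0$ is then an affine function of $t$, which is absurd.

ii) We use the following facts on linear differential equations over $\C(t)$ \cite{PS}. The Liouvillian solutions, which include the elementary ones, form a subspace stable under the differential Galois group. This algebraic group contains the monodromy group, and a solution fixed by it is rational. An equation of order two whose group contains $SL_2$ has no nonzero Liouvillian solution.

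Let $\vartheta=t\,\frac d{dt}$ and $\cL:=\vartheta^2-\frac14-t(\vartheta+\frac34)(\vartheta+\frac54)$. The coefficients $F_n$ of $F$ satisfy
\begin{equation}\label{ratio}
\frac{F_{n+1}}{F_n}=\frac{n^2+2n+15/16}{n^2+2n+3/4},
\end{equation}
which means that $\cL F=-\frac14$. The exponents of $\cL$ are $\pm\frac12$ at $0$, then $0,-1$ at $1$, and $\frac34,\frac54$ at $\infty$. The three local monodromies, whose product is the identity, thus have the eigenvalues $\{-1,-1\}$, $\{1,1\}$ and $\{i,-i\}$. Consequently they have no common eigenvector, and the second one is a nontrivial unipotent. The Galois group of $\cL$ then contains two unipotent one-parameter groups with different fixed lines, so it contains $SL_2$.

Suppose that $F$ is elementary. For $\gamma$ in the Galois group of $\vartheta\cL$, the function $\gamma F-F$ is a Liouvillian solution of $\cL$, so it vanishes. Hence $F$ is rational, and its only possible finite pole is $t=1$. So $F_n$ is a polynomial in $n$ for $n$ large. The ratio \eqref{ratio} is $1+O(n^{-2})$, so this polynomial is constant. But the ratio is never equal to $1$, a contradiction.
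\end{proof}

\end{document}
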